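\documentclass[twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\ev}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\br}{br}

\begin{document}
\title{Storage Capacity of Duplication and Substitution Mutation Systems: A Sharp Threshold and an Exact Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sequence that evolves through random tandem duplications and substitutions has each of its symbols overwritten infinitely often, and its $k$-mer frequencies may approach limits that carry no trace of the initial sequence. In this paper, we ask how much information nevertheless survives. Let $\rho$ be the rate at which a symbol is randomized divided by the rate at which it is copied. For the binary and the DNA alphabets, and every bounded distribution of duplication lengths, we prove a sharp threshold. If $\rho<1/2$, efficient codes of positive rate can be decoded after any number of mutations. If $\rho\ge1/2$, not even one bit survives. For $\rho>1/2$, the capacity after $x$ mutations per initial symbol is $\Theta(x^{1-2\rho})$. Furthermore, for duplications of a single length $\ell$, we determine the limit of the capacity as $\ell\to\infty$, for all $\rho$ in the binary case and for small $\rho$ over every alphabet. This limit approaches the noiseless capacity as $\rho\to0$.
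\end{abstract}

\section{Introduction}
\IEEEPARstart{D}{ata} can be written into the genome of a living organism and read from its descendants~\cite{shipman}. Between writing and reading, the sequence mutates, and the number of mutations grows without bound. It is therefore important to know what a sequence remembers about its distant ancestor. The same question arises in the study of natural genomes, where the ancestor is the object of interest.

In this paper, we answer this question for the tandem duplication and substitution (TDS) systems of Lou, Farnoud, Schwartz, and Bruck~\cite{lou}. Each step of such a system either replaces a random symbol, as in $\mathsf{GATC}\to\mathsf{GA\underline{G}C}$, or repeats a random substring, as in $\mathsf{GATC}\to\mathsf{GAT\underline{AT}C}$. The limits of the $k$-mer frequencies were found in~\cite{lou}, and in the main example there they do not depend on the initial string. One might expect the initial string to be lost altogether. However, while substitutions destroy information, duplications make copies of it, and either effect may prevail.

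We view the system as a channel and require a single code to remain decodable after any number of mutations. Let $r$ be the alphabet size, $q_0$ the probability of a substitution, and $q_\ell$ the probability of a duplication of length $\ell$. Define
\begin{equation}\label{eq:rho}
\lambda=\sum_{\ell}\ell q_\ell,\qquad \rho=\frac{r}{r-1}\cdot\frac{q_0}{\lambda}.
\end{equation}
Our first result, Theorem~\ref{thm:threshold}, is that for $r=2$ and $r=4$ the capacity is positive if and only if $\rho<1/2$. For DNA, the condition is $8q_0<3\lambda$. When it fails, any two initial strings of equal length become indistinguishable. Theorem~\ref{thm:finite} gives the speed of this loss for $\rho>1/2$, up to a constant factor.

Our second result, Theorem~\ref{thm:long}, concerns duplications of one length $\ell$. As $\ell\to\infty$ with $\rho$ fixed, the capacity converges to the mutual information between the root and the distant leaves of a Yule tree. We prove this for all $\rho$ when $r=2$, and for small $\rho$ when $r$ is arbitrary. The limit is $1-O(\rho\log(1/\rho))$ times the noiseless capacity. Thus, nearly two bits per nucleotide can survive forever.

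Our analysis is based on the tree formed by the copies of each initial symbol. The decoder sees neither these trees nor the boundaries between their leaves. Moreover, the trees are dependent and interleaved, and the surviving signal is a vanishing fraction of the string. The codes must therefore maintain synchronization at a cost that does not grow with time. For the converse, we turn a qualitative theorem on infinite trees into a quantitative bound for finite trees with arbitrary edge lengths.

Earlier studies of stochastic mutation systems have addressed frequencies and entropy~\cite{lou,elishco} and Gaussian fluctuations~\cite{koram}. Codes are known that correct any number of duplications of a fixed or short length~\cite{jain}, together with one substitution~\cite{tysf,tf} or a bounded number of edits~\cite{twlgf}. Here, in contrast, a constant fraction of an unbounded number of mutations are substitutions. Capacity under substitutions alone was studied in~\cite{balado}. The value $1/2$ is an instance of the Kesten--Stigum bound~\cite{ks}. The closest result is that of Mossel and Steel~\cite{ms} on majority rule in Yule trees, which in our terms concerns one binary symbol and duplications of length one. On a known tree, the Kesten--Stigum bound is tight for two letters~\cite{ekps} and is not tight for five or more~\cite{sly}. For four letters, tightness was proved for large degrees in~\cite{mss} and without that restriction in the recent preprints~\cite{oa1,oa2}. Our converses for $r=4$ rely on~\cite{oa2}, and no other result here does. In the proof of Theorem~\ref{thm:long}, we also adapt arguments from~\cite{yp,acgp,gp} on trees with noisy leaves.

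The paper proceeds as follows. Section~\ref{sec:pre} defines the model and its genealogy. In Section~\ref{sec:tree}, we bound the information carried by the copies of one symbol. Section~\ref{sec:thr} establishes the threshold, and Section~\ref{sec:long} treats long duplications. Section~\ref{sec:con} lists the questions that remain.

\section{Notation and Preliminaries}\label{sec:pre}
Let $\cA=\mathbb{Z}_r$, where $r\ge2$. As in~\cite{lou}, strings are circular, with a given origin and direction, and $q_\ell=0$ for $\ell\ge M$. We assume $0<q_0<1$. The \emph{seed} $\bs_0$ has length $L>M$. To obtain $\bs_{n+1}$, choose a uniform position of $\bs_n$. With probability $q_0$, add a uniform nonzero element of $\cA$ to the letter there. With probability $q_\ell$, $\ell\ge1$, insert after this position a copy of the $\ell$ symbols that end at it. The first symbol of the seed remains the origin.

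Rates and information are measured in base $r$. A rate $R$ is \emph{achievable} if for every $\epsilon>0$ there are arbitrarily large $L$ and an encoding of at least $r^{RL}$ messages into seeds of length $L$ with the following property: for every $n$, some decoder recovers a uniform message from $\bs_n$ with error probability at most $\epsilon$. The \emph{storage capacity} $C$ is the supremum of the achievable rates. We define $C(x)$ in the same way, with decoding required only for $n=\lfloor xL\rfloor$. The system is \emph{forgetful} if, for any two seeds of equal length, the total-variation distance between the two laws of $\bs_n$ tends to $0$. A forgetful system has $C=0$.

We will work in continuous time. Each symbol has a Poisson clock of rate $1/\lambda$, and when it rings, a mutation occurs at its position. Let $\bs(t)$ be the string at time $t$, let $N(t)$ be the number of rings so far, and let $T_n$ be the time of the $n$th ring. Then $\bs(T_n)$ has the law of $\bs_n$. A symbol keeps its identity when its letter changes, and a copy is a new symbol.

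Every symbol is copied at rate $1$. Its letter evolves as if it were \emph{refreshed}, that is, replaced by a uniform letter, at rate $\rho$. Let $P_\theta$ be the channel that keeps its input with probability $\theta$ and refreshes it otherwise. Over a time $s$, a letter passes through $P_{e^{-\rho s}}$.

The \emph{genealogy} $\cG$ records the times, positions, and lengths of all duplications. Its law depends on the seed only through $L$. The \emph{family} of a seed symbol consists of the symbol, its copies, their copies, and so on. It forms a binary tree: when a member is copied, its edge ends and two edges begin. Given $\cG$ and the seed, letters evolve independently along the edges. The \emph{segment} of a seed symbol is the stretch of $\bs(t)$ that starts at it and ends just before the next seed symbol. The rings in different segments are independent. Families and segments may also be started at any later time.

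\begin{lem}\label{lem:local}
The family of seed symbol $i$ stays in segments $i,\dotsc,i+M-1$. Its tree and letters are determined by its initial letter and the rings in these segments. In particular, the law of the tree does not depend on $i$ or $L$.
\end{lem}
\begin{IEEEproof}
Let $y$ be seed symbol $i+M$. We claim that every member lies at or after symbol $i$ and at least $M$ positions before $y$. This holds initially, and insertions do not decrease distances. A ring that copies a member $w$ occurs fewer than $M$ positions after $w$, hence before $y$. If its length is $\ell$, the copy lies $\ell$ positions after $w$, while the distance from $w$ to $y$ grows by $\ell$. So the copy is as far from $y$ as $w$ was. This proves the claim, and shows that only rings in the stated segments affect the family.
\end{IEEEproof}

Let $D(t)$ be the size of a family, and let $m\le M$ be its largest possible jump. Its jumps contribute a drift $D(t)$, and quadratic variation at a rate of at most $mD(t)$. Hence $e^{-t}D(t)$ is a martingale, and
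\begin{equation}\label{eq:D}
\ev D(t)=e^t,\qquad \ev D(t)^2\le(1+m)e^{2t}.
\end{equation}
For the same reason, if $X(t)$ is the total length of $B$ segments, then $e^{-t}X(t)$ is a martingale with
\begin{equation}\label{eq:X}
\ev[e^{-t}X(t)]=B,\qquad \Var(e^{-t}X(t))\le MB.
\end{equation}

Fix a seed and a function $f:\cA\to[-1,1]$ whose values sum to zero. For a set $J$ of symbols of $\bs(t)$ determined by $\cG$, let $S(J)$ be the sum of $f$ over their letters. Let $v_i(t)$ be the variance of this sum given $\cG$ when $J$ is the family of seed symbol $i$. Define
\[
V(t)=1+\rho\int_0^t e^{(2\rho-1)s}\,ds .
\]

\begin{lem}\label{lem:var}
Given $\cG$, a symbol whose seed ancestor has letter $a$ contributes $e^{-\rho t}f(a)$ to the mean of $S(J)$. The variance of $S(J)$ given $\cG$ is at most the sum of $v_i(t)$ over the families that meet $J$. Furthermore,
\[
\ev v_i(t)\le4(1+m)V(t)e^{2(1-\rho)t}.
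\]
\end{lem}
\begin{IEEEproof}
The first claim holds because $f$ has mean zero after a refresh. Given $\cG$, different families are independent. For two members that separate at time $s$, the covariance of their values of $f$ is $e^{-2\rho(t-s)}$ times the variance of $f$ at the branch point. All covariances are thus nonnegative, which gives the second claim.

For a member $w$ at time $s$, let $a_w$ be its letter and $D_w$ the number of its descendants at time $t$. Given $\cG$, the process $e^{-\rho(t-s)}\sum_wD_wf(a_w)$ is a martingale in $s$. It jumps only at refreshes, and a refresh of $w$ changes it by at most $2e^{-\rho(t-s)}D_w$. Therefore
\begin{equation}\label{eq:v}
v_i(t)\le4\rho\int_0^te^{-2\rho(t-s)}\sum_wD_w^2\,ds .
\end{equation}
By~\eqref{eq:D}, the sum has mean at most $(1+m)e^se^{2(t-s)}$.
\end{IEEEproof}

The next lemma returns from continuous to discrete time. Let $t_n=\ln(1+\lambda n/L)$.

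\begin{lem}\label{lem:time}
As $L\to\infty$, $T_n-t_n\to0$ in probability, uniformly in $n$. Suppose a decoder has error probability $\eta(t)$ on $\bs(t)$. Then for every $u\ge t_n$, there is a decoder for $\bs_n$ with error probability at most $\int_u^{u+1}\eta(t)\,dt+o(1)$, where $o(1)$ is uniform in $n$, $u$, and the code.
\end{lem}
\begin{IEEEproof}
By Chebyshev's inequality, $|\bs_n|/(L+\lambda n)\to1$ in probability, uniformly in $n$. By~\eqref{eq:X} and Doob's inequality, $\sup_t\bigl|e^{-t}|\bs(t)|/L-1\bigr|\to0$ in probability. These give the first claim.

The new decoder simulates the process from $\bs_n$ for a time $u-t_n+U$, with $U$ uniform on $[0,1]$, and applies the given decoder. Jointly with the seed, the simulated string is distributed as $\bs(T_n+u-t_n+U)$. Given the whole trajectory, the law of this time is within total-variation distance $\min(1,|T_n-t_n|)$ of the uniform law on $[u,u+1]$.
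\end{IEEEproof}

\section{Broadcasting on Trees\\for Duplication Systems}\label{sec:tree}
In this section, we bound the information that a family carries about its initial letter. All channels have input alphabet $\cA$ and are symmetric, meaning that permuting the inputs amounts to relabeling the outputs.

We write $W\succeq W'$ if $W'$ can be obtained by processing the output of $W$. The channel $W*W'$ gives independent outputs of $W$ and $W'$ for the same input. The channel $\theta\cdot W$ is $P_\theta$ followed by $W$. Both operations preserve the order. For a uniform input, let $p$ be the posterior distribution, $I(W)$ the mutual information, and $\mathsf{e}(W)$ the least error probability of guessing the input. Define
\[
\mu(W)=\frac{r}{r-1}\ev\sum_a\Bigl(p_a-\frac1r\Bigr)^2,\qquad \beta(W)=\ev\, b(p),
\]
where $b(p)=\frac1{r-1}\sum_{a\ne a'}\sqrt{p_ap_{a'}}$. Then $\mu\le1$ and $I(W)=O(\mu(W))$. The output laws of any two inputs are within total-variation distance $O(\sqrt{\mu(W)})$.

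The quantity $\beta(W)$ is the Bhattacharyya coefficient of any two distinct inputs. So $\beta(W*W')=\beta(W)\beta(W')$. The union bound and $\sqrt{p_ap_{a'}}\le\sqrt{1-\max p}$ give
\begin{equation}\label{eq:be}
\mathsf{e}(W)\le r\beta(W),\qquad \beta(W)\le r\sqrt{\mathsf{e}(W)}.
\end{equation}
Guessing with uniform tie-breaking shows that $W\succeq P_\theta$ whenever $\mathsf{e}(W)\le(1-\theta)(r-1)/r$.

\begin{lem}\label{lem:bhat}
Let $W\succeq W'$, with posteriors $p$ and $p'$ coupled by the processing. For some $c=c(r)>0$,
\begin{align}
\beta(W')-\beta(W)&\ge c\,\ev\|p-p'\|^2,\label{eq:strong}\\
\beta(\theta\cdot W')-\beta(\theta\cdot W)&\le2\sqrt r\,(\beta(W')-\beta(W)).\label{eq:lip}
\end{align}
\end{lem}
\begin{IEEEproof}
Let $p$ be positive and $\sum_ad_a=0$. Put $\sigma=\sum_a\sqrt{p_a}\in[1,\sqrt r]$, $\gamma=\sigma^{-1}\sum_ad_a/\sqrt{p_a}$, and $E=\sum_ad_a^2p_a^{-3/2}$. The second derivative of $b$ in direction $d$ is $-H(p,d)/(2r-2)$, where
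\[
H(p,d)=\sigma E-\sigma^2\gamma^2=\sigma\sum_a\sqrt{p_a}\,(d_a/p_a-\gamma)^2 .
\]
Since $\gamma^2=\bigl(\sum_ap_a(d_a/p_a-\gamma)\bigr)^2\le H/\sigma$, we have $E=H/\sigma+\sigma\gamma^2\le2H$. Thus $\|d\|^2/2\le E/2\le H\le\sqrt rE$, and $b$ is strongly concave.

The posterior of $\theta\cdot W$ is $p^\theta=\theta p+(1-\theta)/r\ge\theta p$. Hence $H(p^\theta,\theta d)\le\sqrt r\,\theta^{1/2}E\le2\sqrt rH(p,d)$, so $2\sqrt r\,b(p)-b(p^\theta)$ is concave. Both claims follow from Jensen's inequality, as $p'$ is a conditional expectation of $p$.
\end{IEEEproof}

We use the following known theorem. A \emph{cutset} is a finite set that meets every infinite path from the root. The \emph{branching number} $\br(T)$ is the supremum of all $z$ for which $\sum_{v\in\Pi}z^{-|v|}$ is bounded away from zero over cutsets $\Pi$, where $|v|$ is the depth of $v$.

\begin{thm}[\cite{ekps} for $r=2$, \cite{oa2} for $r=4$]\label{thm:known}
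Let $r\in\{2,4\}$ and $0<\theta<1$. Let $T$ be an infinite rooted tree of bounded degree with the channel $P_\theta$ on each edge. If $\theta^2\br(T)<1$, the mutual information between the root and level $k$ tends to $0$ as $k\to\infty$.
\end{thm}
For $r=4$, it is proved in~\cite{oa2} that reconstruction is possible exactly when the $L^3$ capacity of $T$ with edge resistances $\theta^{-2|e|}$ is positive. This capacity vanishes if $\theta^2\br(T)<1$.

Family trees have arbitrarily short edges, and we need a rate of decay as well as the critical case. The next lemma supplies what is missing. Let $g(s)=1+\max(0,\ln(1/s))$.

\begin{lem}\label{lem:finite}
Let $r\in\{2,4\}$. Let $T$ be a finite rooted tree with positive edge lengths, where an edge of length $s$ carries $P_{e^{-\rho s}}$. For a leaf $v$, let $\tau_v$ be its distance from the root and $s_v$ the length of its edge. The channel $W$ from the root to the leaves satisfies
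\[
\mu(W)\le c\sum_ve^{-2\rho\tau_v}g(s_v),\qquad c=c(r,\rho).
\]
\end{lem}
\begin{IEEEproof}
By subdividing, assume $s_v\le1$. Let $\mu=\mu(W)>0$ and $\theta_v=e^{-\rho s_v}$. Applying~\eqref{eq:strong} with a useless channel as $W'$ gives $\beta(\theta_v\cdot W)\le1-c'\mu$. Also, $1-\theta_v\ge c''s_v$. So by~\eqref{eq:be}, there is an integer $K_v\le c\,g(s_v)/\mu$ such that $K_v$ independent outputs of $\theta_v\cdot W$ can be processed into an output of $P_{\theta_v}$.

Let $T_1=T$. To form $T_{j+1}$, start from $T$, replace the edge of each leaf $v$ by $K_v$ edges of the same length, and attach a copy of $T_j$ to each new leaf. If the channel of $T_j$ dominates $W$, these $K_v$ branches can simulate the leaf $v$. By induction, the channel of every $T_j$ dominates $W$. Thus, in the infinite tree $\bigcup_jT_j$, the information about the root does not vanish with depth.

Suppose $\sum_vK_ve^{-2\rho\tau_v}<1$. Round all lengths down to multiples of $h$, with $h$ so small that they stay positive and the sum stays below $1$. Shortening an edge cannot reduce information, since the omitted noise is additive and can be added afterwards to all observations below that edge. Subdividing into edges of length $h$ gives a tree of bounded degree with $\theta=e^{-\rho h}$. For $z$ slightly below $\theta^{-2}$, we still have $\sum_vK_vz^{-|v|}<1$. The corresponding sum over the cutset that ends the $j$th layer is the $j$th power of this number. So the branching number is less than $\theta^{-2}$, contradicting Theorem~\ref{thm:known}. Hence $\sum_vK_ve^{-2\rho\tau_v}\ge1$, which proves the lemma.
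\end{IEEEproof}

Let $W_t$ be the channel, determined by $\cG$, from a seed letter to the letters of its family at time $t$.

\begin{lem}\label{lem:family}
If $r\in\{2,4\}$, then $\ev\mu(W_t)=O(e^{(1-2\rho)t})$. If in addition $\rho=1/2$, then $\ev\mu(W_t)\to0$.
\end{lem}
\begin{IEEEproof}
Apart from the first edge, the edges alive at time $t$ whose age is $s$ have expected density $2e^{t-s}e^{-s}$. So the sum of $g$ over the ages of all edges alive at time $t\ge1$ has mean $O(e^t)$. Lemma~\ref{lem:finite} gives the first claim.

Let $\rho=1/2$. For an edge $e$ of the infinite family tree, let $s_e$ be its length and $\tau_e$ the time at which it ends. Let $Z$ be the infimum of $\sum_ee^{-\tau_e}g(s_e)$ over cutsets of edges. By Lemma~\ref{lem:finite} and data processing, $\lim_t\mu(W_t)\le cZ$. If the first edge ends at time $\tau$, then
\[
Z=e^{-\tau}\min\{g(\tau),\,Z_1+Z_2\},
\]
where $Z_1$ and $Z_2$ are the same quantities for the two subtrees. Given the history up to $\tau$, each has the law of $Z$, although they may be dependent. Since $\tau$ is exponential with mean $1$, we have $\ev Z<\infty$ and $\ev[e^{-\tau}(Z_1+Z_2)]=\ev Z$. So the minimum is almost surely attained by its second term, and the same is true at every edge.

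Expanding up to the edges alive at time $2$ shows that the mean of $Z$, given the history up to time $2$, is $e^{-2}D(2)\ev Z$. On the event $\tau>1$ we have $Z\le1$, whereas $D(2)$ is unbounded on this event. Hence $\ev Z=0$.
\end{IEEEproof}

\section{The Threshold for Storage}\label{sec:thr}
In this section, the distribution of duplication lengths is arbitrary.

\begin{thm}\label{thm:threshold}
Consider a TDS system, with $\rho$ given by~\eqref{eq:rho}.
\begin{enumerate}
\item If $\rho<1/2$, then $C\ge c(1-2\rho)$, where $c=c(r,M)>0$. This rate is achieved with polynomial-time encoding and a decoder that does not know $n$ and runs in expected time polynomial in $|\bs_n|$.
\item If $r\in\{2,4\}$ and $\rho\ge1/2$, the system is forgetful.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:finite}
If $r\in\{2,4\}$ and $\rho>1/2$, then $C(x)=\Theta(x^{1-2\rho})$ as $x\to\infty$.
\end{thm}

As an example, let $q_0=\alpha$ and $q_1=1-\alpha$. The capacity is positive exactly when $\alpha<1/5$ for binary strings, and exactly when $\alpha<3/11$ for DNA. The binary system simulated in~\cite{lou} has $\alpha=1/4$. It is forgetful, and $C(x)=\Theta(x^{-1/3})$.

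\subsection{Codes}
\begin{lem}\label{lem:code}
There is $c_1=c_1(M)$ with the following property. For every $B$ and arbitrarily large $N$, there is a code of length $4BN$ that carries $\Omega(N)$ bits and has error probability $O(1/N)$ on $\bs(t)$, uniformly over all $t$ with $c_1V(t)\le B$. Encoding and decoding take polynomial time, and the decoder does not use $t$.
\end{lem}
\begin{IEEEproof}
By~\cite{sz}, there are binary codes of length $N$ and constant rate, with polynomial-time encoding and decoding, that correct a constant fraction of insertions and deletions. Call two of the letters $+$ and $-$. Let $f$ be $\pm1$ on them and $0$ elsewhere. Encode each bit of a codeword by
\[
0\mapsto(+)^B(-)^{3B},\qquad 1\mapsto(+)^{3B}(-)^{B}.
\]
The decoder cuts $\bs(t)$ into $16N$ windows whose lengths differ by at most one. A window $J$ is \emph{positive} if $S(J)>0$. For each maximal run of positive windows, the decoder writes $0$ if the run has at most six windows, and $1$ otherwise. It then applies the decoder of the binary code.

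Fix a small absolute constant $\epsilon$. The segments of one of the $2N$ runs of the seed form a \emph{region}, and the two regions of a bit form a \emph{cell}. A region is \emph{good} if
\begin{enumerate}
\item its length is within a factor $1\pm\epsilon$ of its mean;
\item the families of the $M$ seed symbols preceding its run have at most $\epsilon Be^t$ members in total;
\item the sum of $v_i(t)$ over its run and these $M$ symbols is at most $\epsilon B^2e^{2(1-\rho)t}$.
\end{enumerate}
If $c_1$ is large, a region is good with probability at least $1-\epsilon$. This follows from~\eqref{eq:X} and Chebyshev's inequality, and from~\eqref{eq:D}, Lemma~\ref{lem:var}, and Markov's inequality. By Lemma~\ref{lem:local}, goodness depends only on the region and its two neighbors. So with probability $1-O(1/N)$, at most $3\epsilon N$ regions are not good and $|\bs(t)|=(1\pm\epsilon)Le^t$. Condition on such a genealogy. Every window then has length $(1\pm2\epsilon)Be^t/4$.

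For a window inside a good region, the mean of $S(J)$ has the sign of the region and magnitude at least $Be^{(1-\rho)t}/5$. By Lemma~\ref{lem:var}, $S(J)$ fails to have this sign with probability at most $25\epsilon$. Call a cell \emph{clean} if both of its regions are good and no window inside either region fails. Nonadjacent cells involve disjoint families, which are independent given $\cG$. So with probability $1-O(1/N)$, all but $O(\epsilon N)$ cells are clean.

Every good region contains a whole window. A good short region meets at most six windows, and a good long region contains at least ten. Hence a clean cell that follows a clean cell produces one positive run, which is read correctly. Discard all other cells, and the first cell. The remaining cells have total length at least $(1-O(\epsilon))Le^t$, so the discarded ones meet only $O(\epsilon N)$ windows. Every additional run includes one of these windows. The decoded word is therefore within $O(\epsilon N)$ insertions and deletions of the codeword. The implied constant is absolute, so a small enough $\epsilon$ completes the proof.
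\end{IEEEproof}

\subsection{Loss of Information}
Let $\iota(t)=\ev I(W_t)$.

\begin{lem}\label{lem:upper}
For every $r$, if $t=\ln(1+\lambda x)-1>0$, then $C\le C(x)\le\iota(t)$.
\end{lem}
\begin{IEEEproof}
Given $\cG$, the channel from $\bs_0$ to $\bs(t)$ is a product of $L$ symmetric channels. So the mutual information between $\bs_0$ and $\bs(t)$ is at most $L\iota(t)$ for every input distribution. Let $n=\lfloor xL\rfloor$. Revealing $\min(N(t),n)$ adds at most $\log_r(n+1)=o(L)$. By Lemma~\ref{lem:time}, $N(t)<n$ with probability tending to $1$, and on this event $\bs_n$ can be simulated from $\bs(t)$ and $N(t)$. Fano's inequality gives the claim.
\end{IEEEproof}

To show that not even one bit survives, we must also exclude the possibility that the exact number of mutations is informative, for instance through its parity.

\begin{lem}\label{lem:shift}
For every seed, the total-variation distance between the laws of $\bs_n$ and $\bs_{n+1}$ tends to $0$.
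\end{lem}
\begin{IEEEproof}
Fix $\ell\ge1$ with $q_\ell>0$. Divide $\bs(t-1)$ into blocks of $2M+1$ symbols, ignoring any remainder. Call a block with middle symbol $w$ \emph{special} if the rings in its segments during $[t-1,t]$ form exactly one of these patterns:
\begin{enumerate}
\item $1$ is added to $w$, and then a duplication of length $\ell$ occurs at $w$;
\item that duplication occurs first, then $1$ is added to $w$, and then $1$ is added to its copy.
\end{enumerate}
The patterns have the same result. Neither changes the last $M$ symbols of the block, so the rest of the string evolves identically under both. They use two and three mutations, respectively.

Condition on everything except the patterns of the $K$ special blocks. Then $\bs(t)$ is fixed, and $N(t)$ is a constant plus a binomial variable with $K$ trials and a fixed parameter in $(0,1)$. As $t\to\infty$, $K\to\infty$ in probability. So the distance between the laws of $(\bs(t),N(t))$ and $(\bs(t),N(t)+1)$ tends to $0$. We can thus couple two copies of the process so that, with probability close to $1$, they reach the same string after numbers of steps that differ by one. From then on we run them together.
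\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:threshold}]
If $\rho<1/2$, then $V(t)\le1/(1-2\rho)$ for all $t$. Apply Lemma~\ref{lem:code} with $B=\lceil c_1/(1-2\rho)\rceil$, and Lemma~\ref{lem:time} with $u=t_n$. The resulting decoder simulates the process for a uniform time in $[0,1]$. This does not require $n$, and it takes $O(|\bs_n|)$ mutations on average.

For the second part, run two seeds of length $L$ with the same genealogy. The distance between the two laws of $\bs(t)$ is $O\bigl(L\sqrt{\ev\mu(W_t)}\bigr)$, which tends to $0$ by Lemma~\ref{lem:family}. So for any $\epsilon>0$, we can couple the processes to agree at some fixed time with probability at least $1-\epsilon$. Their numbers of steps at that time are finite. By Lemma~\ref{lem:shift} and dominated convergence, the distance between the laws of $\bs_n$ has limit superior at most $\epsilon$.
\end{IEEEproof}

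\begin{IEEEproof}[Proof of Theorem~\ref{thm:finite}]
The upper bound follows from Lemmas~\ref{lem:upper} and~\ref{lem:family}. For the lower bound, apply Lemmas~\ref{lem:code} and~\ref{lem:time} with $u=t_n$ and $B=\lceil c_1V(\ln(1+\lambda x)+1)\rceil=O(x^{2\rho-1})$.
\end{IEEEproof}

\section{Long Duplications}\label{sec:long}
The codes above have small rate. We now show that when all duplications have the same large length, the bound of Lemma~\ref{lem:upper} can be attained, even though it gives the decoder the entire genealogy.

\subsection{Definitions and the Limit of the Capacity}
Let $C_\ell(\rho)$ be the storage capacity when $q_0+q_\ell=1$ and $q_0$ is determined by~\eqref{eq:rho}. Suppose $\ell$ divides $L$, and call each residue class of positions modulo $\ell$ a \emph{column}. Symbols never change columns. A duplication copies exactly one symbol of each column and places the copy directly after it in the cyclic order of that column.

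Hence the family of symbol $i$ consists of the symbols of its column in segments $i,\dotsc,i+\ell-1$, and it depends only on the rings in these segments. Its tree is a \emph{Yule tree}, in which all lines split independently at rate $1$. In particular, $m=1$. By Lemma~\ref{lem:local}, the tree has this law for all $L$.

For a channel $W$, let $Q_tW$ be the following channel. The input is sent down a Yule tree of height $t$, with refresh rate $\rho$. The output is the tree together with an independent output of $W$ for each leaf. Up to equivalence of channels, $Q_{t+s}=Q_tQ_s$. With probability $e^{-t}$ there is no split, and $Q_tW$ acts as $e^{-\rho t}\cdot W$. Otherwise, with density $e^{-s}$ on $[0,t]$, it acts as
\begin{equation}\label{eq:rec}
e^{-\rho s}\cdot(Q_{t-s}W*Q_{t-s}W).
\end{equation}
We have $\iota(t)=I(Q_tP_1)$, which is nonincreasing in $t$. Define
\[
\cI(\rho)=\lim_{t\to\infty}I(Q_tP_1).
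\]

\begin{thm}\label{thm:long}
For all $r$, $\ell$, and $\rho$, we have $C_\ell(\rho)\le\cI(\rho)$. Furthermore,
\[
\lim_{\ell\to\infty}C_\ell(\rho)=\cI(\rho)
\]
for all $\rho>0$ if $r=2$, and for $0<\rho\le\rho_0(r)$ if $r$ is arbitrary, where $\rho_0(r)>0$. As $\rho\to0$, $\cI(\rho)=1-O(\rho\log(1/\rho))$.
\end{thm}
\begin{IEEEproof}
The upper bound is Lemma~\ref{lem:upper}. If $r=2$ and $\rho\ge1/2$, then $\cI(\rho)=0$ by Lemma~\ref{lem:family}. The remaining claims follow from Lemmas~\ref{lem:probe}--\ref{lem:small} below. The first of these achieves the information in a tree with noisy leaves, and the other two show that this noise costs nothing.
\end{IEEEproof}

\subsection{Decoding without the Genealogy}
\begin{lem}\label{lem:probe}
For $\rho<1/2$, there is $\varphi=\varphi(r,\rho)>0$ such that for every $\tau>0$,
\[
\liminf_{\ell\to\infty}C_\ell(\rho)\ge I(Q_\tau P_\varphi).
\]
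\end{lem}
\begin{IEEEproof}
Let $\ell\ge2$ divide $L$, and let the seed be uniform. The decoder is given a large number $u$ and the string $\bs(t)$ for an unknown $t\in[u,u+1]$. We first allow it some advice, and then let it try all possible advice.

\emph{Probes.} Call a symbol of $\bs(\tau)$ a \emph{mark} if its position is $0$ or $\lfloor\ell/2\rfloor$ modulo $\ell$. Its \emph{zone} is the stretch of $\bs(t)$ that starts at it and ends just before the next mark. Let $\Delta=\lceil e^{u-\tau}\rceil$, and call the mark \emph{valid} if its zone has length at least $2\ell\Delta$. Divided by $\ell$, the length of a zone starts at a value of at least $1/3$ and increases by one at a rate equal to its value. After scaling by $e^{-(t-\tau)}$, such a process started at $1/3$ converges to a Gamma variable of shape $1/3$. So for large $u$, a mark is valid with probability at least an absolute positive constant.

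For each mark, the decoder draws an independent uniform residue modulo $\ell\Delta$. The \emph{probe} of the mark consists of $\ell\Delta$ cyclically consecutive positions. It starts at the first integer with that residue at or after the position of the mark. The distances from the marks to their probes are uniform on $\{0,\dotsc,\ell\Delta-1\}$, and are independent of each other and of the process. The probe of a valid mark lies in its zone.

\emph{Guessing $\bs(\tau)$.} Assign to symbol $j$ of $\bs(\tau)$ the first mark at or after it. The zone of this mark lies in the segments of symbols $j,\dotsc,j+\ell-1$, started at time $\tau$. So if the mark is valid, the $\Delta$ symbols of its probe in the column of $j$ all descend from $j$. Let $n_a$ of them have letter $a$, and put
\[
\xi_a=(n_a-\Delta/r)/\Delta^{1-\rho}.
\]
Put $\xi=0$ if the mark is not valid. Suppose $j$ has letter $a$ at time $\tau$. Since $e^{-1}\le\Delta^\rho e^{-\rho(t-\tau)}\le2$, Lemma~\ref{lem:var} with $m=1$ gives $\ev\xi_a\ge c_2$ and $\ev\|\xi\|^2\le c_3$, for positive constants that depend only on $r$ and $\rho$.

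Let $K=2c_3/c_2$, and reset $\xi$ to $0$ if $\|\xi\|>K$. Then still $\ev\xi_a\ge c_2/2$. Guess each letter $a'$ with probability $(1+\xi_{a'}/K)/r$. By symmetry, the channel from the letter of $j$ to the guess is $P_{\varphi'}$, where $\varphi'\ge\varphi:=c_2/(2Kr)$. The value of $\varphi'$ is the same throughout a column. Within a column these channels are independent, because they use disjoint segments and different marks.

\emph{Advice.} Fix an integer $k$, and divide $[0,\tau]$ into $2^k$ equal intervals. The advice consists of
\begin{enumerate}
\item a label for each symbol of $\bs(\tau)$, stating that it is a seed symbol or giving the interval in which it was created;
\item the validity and the probe of each mark;
\item for each column, a multiple $\theta\in[0,1]$ of $1/L$ such that $|\theta\varphi'-\varphi|\le1/L$.
\end{enumerate}
With probability $1-o(1)$ as $L\to\infty$, uniformly in $t$, we have $|\bs(\tau)|\le2Le^\tau$ and $|\bs(t)|\le2Le^t$. We count the possibilities on this event, with constants that depend on $\tau$ and $k$ but not on $u$.

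There are $O(L/\ell)$ duplications before time $\tau$, and each adds at most two runs to the sequence of labels. So the first item has $\exp O(L\ell^{-1}\log\ell)$ possibilities. There are $O(L/\ell)$ marks. Their positions in $\bs(t)$, divided by $\ell\Delta$ and rounded down, form a nondecreasing sequence of integers of size $O(L/\ell)$. This sequence and two more bits per mark determine the second item, which therefore has $\exp O(L/\ell)$ possibilities. The third item has $(L+1)^\ell$.

\emph{Decoding.} The decoder passes each guess through the channel $P_\theta$ of its column. The ancestor of a symbol at a given time is the nearest symbol at or before it in its column that existed at that time. So the labels determine each family tree up to time $\tau$, with its branching times rounded to the grid. Let $Y_i$ be this rounded tree for seed symbol $i$, together with the guesses at its leaves, and let $X_i$ be the seed letter. As $L\to\infty$, the law of $(X_i,Y_i)$ tends to that of the input and the rounded output of $Q_\tau P_\varphi$.

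Fix $\delta>0$ and write $I=I(Q_\tau P_\varphi)$. By martingale convergence, rounding costs less than $\delta$ in mutual information if $k$ is large. Mix the posterior of the rounded channel with a small multiple of the uniform distribution to get $\tilde p(a|y)$, and let $d(a,y)=\log_r(r\tilde p(a|y))$. Then $d$ is bounded, $\sum_ar^{d(a,y)}=r$, and $\ev d(X_i,Y_i)\ge I-2\delta$ for large $L$. Pairs $(X_i,Y_i)$ at cyclic distance at least $\ell$ are independent. So by Chebyshev's inequality,
\begin{equation}\label{eq:list}
\sum_{i=1}^Ld(X_i,Y_i)\ge(I-3\delta)L
\end{equation}
with probability $1-o(1)$, uniformly in $u$ and $t$.

For any fixed sequence $(Y_i)$, Markov's inequality shows that a fraction of at most $r^{-(I-3\delta)L}$ of all words satisfy~\eqref{eq:list}. Choose $\lceil r^{RL}\rceil$ independent uniform codewords. Decode to the unique codeword that satisfies~\eqref{eq:list} for some advice among those counted above. If $R<I-3\delta-O(\ell^{-1}\log\ell)$, the error probability, averaged over the code and over $t\in[u,u+1]$, is $o(1)$ uniformly in large $u$.

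For each $L$ there are finitely many codes, so one code attains this bound for arbitrarily large $u$. By Lemma~\ref{lem:time}, that code can be decoded from $\bs_n$ for every $n$. Letting $\ell\to\infty$ and then $\delta\to0$ completes the proof.
\end{IEEEproof}

\subsection{Removing the Noise at the Leaves}
For binary strings, we adapt the degradation argument of Yu and Polyanskiy~\cite{yp} to Yule trees.

\begin{lem}\label{lem:binary}
If $r=2$, $\rho<1/2$, and $0<\varphi\le1$, then $\sup_{\tau>0}I(Q_\tau P_\varphi)\ge\cI(\rho)$.
\end{lem}
\begin{IEEEproof}
A binary symmetric channel is described by the law of its bias $a=|p_0-p_1|$. Let $F_W(z)=\ev\max(a-z,0)$. Then $W\succeq W'$ if and only if $F_W\ge F_{W'}$ on $[0,1]$, see~\cite[Ch.~4]{ru}. Under $*$, biases $a$ and $a'$ give the bias $|a\pm a'|/(1\pm aa')$ with probability $(1\pm aa')/2$, and its mean is $\max(a,a')$.

Let $0<\psi<1$. Multiplying the biases by $\psi$ before or after combining them gives, respectively, the pairs of values
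\[
\frac{\psi|a\pm a'|}{1\pm\psi^2aa'}\qquad\text{and}\qquad\frac{\psi|a\pm a'|}{1\pm aa'} .
\]
The means are equal, and the second pair lies between the two values of the first. Hence, as in~\cite{ekps},
\begin{equation}\label{eq:stringy}
(\psi\cdot W)*(\psi\cdot W')\succeq\psi\cdot(W*W').
\end{equation}
If $aa'>0$, the inequality for $F$ is strict at every $z$ strictly between the values of the first pair. Induction on the tree gives
\begin{equation}\label{eq:concave}
Q_t(\psi\cdot W)\succeq\psi\cdot Q_tW .
\end{equation}

By backward martingale convergence, $Q_tP_1$ converges to a channel $W_\infty$ with $I(W_\infty)=\cI(\rho)$ and $Q_tW_\infty=W_\infty$. Let $\bar a$ be the largest point in the support of its bias. Theorem~\ref{thm:threshold} and Lemma~\ref{lem:upper} give $\bar a>0$, and~\eqref{eq:rec} gives $\bar a\ge2\bar a/(1+\bar a^2)$. So $\bar a=1$.

Let $U_t=Q_t(\psi\cdot W_\infty)$, so that $U_t\succeq U_0$ by~\eqref{eq:concave}. Taking $a$ and $a'$ near $1$ shows that~\eqref{eq:stringy}, with $W=W'=W_\infty$, is strict for $0<z<2\psi/(1+\psi^2)$. Compare the decompositions~\eqref{eq:rec} of $U_t$ and $U_0=\psi\cdot Q_tW_\infty$. The terms with small $s$ give $F_{U_t}>F_{U_0}$ on $(0,\psi]$ for all $t>0$. If $a$ is the bias of $U_0$, it follows that
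\[
F_{U_t*U_t}(0)\ge\ev[a+F_{U_t}(a)]>F_{U_0*U_0}(0).
\]
Using~\eqref{eq:rec} again, we get $F_{U_1}>F_{U_0}$ at $0$ as well. By continuity, the difference is bounded away from zero on an interval slightly longer than $[0,\psi]$. For $\psi'>\psi$, the function $F_{\psi'\cdot W_\infty}$ is within $\psi'-\psi$ of $F_{U_0}$ and vanishes beyond $\psi'$. So for some $\psi'>\psi$,
\begin{equation}\label{eq:gain}
Q_1(\psi\cdot W_\infty)\succeq\psi'\cdot W_\infty .
\end{equation}

Finally, let $\psi$ be the supremum of all $\chi\le1$ such that $Q_\tau P_\varphi\succeq\chi\cdot W_\infty$ for some $\tau>0$. By~\eqref{eq:concave}, $\psi\ge\varphi$. Suppose $\psi<1$. For such $\chi$ and $\tau$, \eqref{eq:concave} and~\eqref{eq:gain} give $Q_{\tau+1}P_\varphi\succeq(\chi\psi'/\psi)\cdot W_\infty$. This is a contradiction when $\chi$ is close to $\psi$. So $\psi=1$, and the claim follows because $I(\chi\cdot W_\infty)$ is continuous in $\chi$.
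\end{IEEEproof}

For larger alphabets, we use contraction of the Bhattacharyya coefficient, following the method of~\cite{acgp,gp}.

\begin{lem}\label{lem:small}
For every $r$ there is $\rho_0\in(0,1/4]$ such that $I(Q_tP_\varphi)\to\cI(\rho)$ whenever $\rho\le\rho_0$ and $0<\varphi\le1$. Moreover, $\cI(\rho)=1-O(\rho\log(1/\rho))$.
\end{lem}
\begin{IEEEproof}
Guess the most frequent letter at the noisy leaves. Let $f$ be $1$ on the true letter, $-1$ on one other letter, and $0$ elsewhere. Given the tree, the sum of $f$ over the noisy leaves has mean $\varphi e^{-\rho t}D(t)$ and variance at most $\varphi^2v_i(t)+D(t)$. By~\eqref{eq:v}, it is nonpositive with probability at most
\[
4\rho\int_0^te^{2\rho s}\sum_w\frac{D_w^2}{D(t)^2}\,ds+\frac{e^{2\rho t}}{\varphi^2D(t)} .
\]
In a Yule tree, $D(s)$ is geometric, so $\ev[1/D(s)]=s/(e^s-1)$. Given $D(s)$ and $D(t)$, the numbers $D_w$ form a uniform composition of $D(t)$ into $D(s)$ parts, so the inner sum has mean at most $2/D(s)$. For $\rho\le1/4$, it follows that $\limsup_t\mathsf{e}(Q_tP_\varphi)=O(\rho)$, with a constant that depends only on $r$. Fano's inequality gives the last claim.

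Let $\beta_t=\beta(Q_tP_\varphi)$ and $\delta_t=\beta_t-\beta(Q_tP_1)\in[0,1]$. By~\eqref{eq:be}, $\limsup_t\beta_t=O(\sqrt\rho)$. By~\eqref{eq:rec}, \eqref{eq:lip}, and the multiplicativity of $\beta$,
\[
\delta_t\le e^{-t}+4\sqrt r\int_0^te^{-s}\beta_{t-s}\delta_{t-s}\,ds .
\]
Choose $\rho_0$ so that $4\sqrt r\limsup_t\beta_t<1$ for $\rho\le\rho_0$. Then $\delta_t\to0$. By~\eqref{eq:strong}, the difference between the posteriors of $Q_tP_\varphi$ and $Q_tP_1$ tends to zero in mean square. Since entropy is uniformly continuous, the two mutual informations have the same limit.
\end{IEEEproof}

\section{Conclusion}\label{sec:con}
We determined when a sequence that evolves through tandem duplications and substitutions remembers its origin. Over the binary and the DNA alphabets, it can hold a linear amount of data forever if $\rho<1/2$, and otherwise it loses everything. We also found the order of the capacity after finitely many mutations for $\rho>1/2$, and the limit of the capacity for long duplications of one length.

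Several questions remain. For DNA, we proved the limit formula only for small $\rho$. Its extension to all $\rho<1/2$ would follow from a four-letter version of Lemma~\ref{lem:binary}. We do not have an exact value of the capacity for any fixed system with $\rho<1/2$. Our converse applies to every alphabet for which Theorem~\ref{thm:known} holds, but that theorem fails for $r\ge5$~\cite{sly}, and the threshold for such alphabets is open. Finally, it would be of interest to know how deletions and interspersed duplications move the threshold.

\end{document}
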